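# The minimal accuracy of a complex Lagrangian germ and a sharp commutation theorem for the canonical operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubnov, Maslov and Nazaikinskii construct the canonical operator from a smooth complex phase known modulo $O(D^{3/2})$, where $D$ is the dissipation, and describe this accuracy as minimal. We show that the threshold is $o(D/\log(1/D))$. We prove a commutation theorem for $C^2$ phases and continuous amplitudes, with an error measured relative to the size of the state. For smooth germs this error is $O(h^{1/2}\log^{3/2}(1/h))$, and both exponents are optimal. As an application, we construct quasimodes from continuous complex germs on $C^1$ isotropic manifolds.

## 1. Introduction

The complex WKB method studies functions $be^{iS/h}$ with $\operatorname{Im}S\ge0$, and continues them through caustics by Maslov's canonical operator $\mathcal K$. The damping is measured by a *dissipation* $D\ge0$ on phase space. In a nonsingular chart, $D\asymp\operatorname{Im}S(q)+|p-\operatorname{Re}S'(q)|^2$.

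### Best previously known results

For arbitrary dissipations and $C^\infty$ data, the theory was developed in [M, MS, MeS] and [H, §§25.4–25.5]. The lowest accuracy I know of is that of Dubnov, Maslov and Nazaikinskii [DMN], following [M], where the phase is specified modulo $O(D^{3/2})$. Their Theorem 4.2 defines $\mathcal K$ modulo $O(h^{1/2})$. Their Theorem 4.3(b) asserts that
$$\tfrac ih\widehat H\mathcal K\varphi=\mathcal KP\varphi+O(h^{1/2-\epsilon})\quad\text{for every }\epsilon>0,\tag{1}$$
if $H$ vanishes on the germ and the germ is "strongly invariant". Here $P$ is the transport operator.

These errors are absolute. If $S=i(x_1^2+x_2^2)$, then $\|\mathcal K\varphi\|_{L^2}$ is itself $O(h^{1/2})$, so the errors are as large as the state. Expansions relative to the size of the state are known when $D$ vanishes nondegenerately on a smooth isotropic manifold [M, BD, GUW, I]. There is also an exponentially accurate calculus for analytic complex Lagrangians [DL].

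Moreover, (1) needs a further hypothesis. Take $n=1$, $S=iq^{2k}$, $H=q^{2k+1}$, the volume form $dq$, and $\varphi=\varphi(q)$ with $\varphi(0)\ne0$. Both $H$ and the coefficients of its Hamiltonian field are $O(D)$. Hence $H$ vanishes on the germ, the germ is strongly invariant in the sense of [DMN, Definition 2.5], and $P\varphi=0$. But
$$\|h^{-1}q^{2k+1}e^{-q^{2k}/h}\varphi\|_{L^2}\asymp h^{3/(4k)},$$
which contradicts (1) for $k\ge2$. The missing term is the Hamilton–Jacobi defect $E$ defined below.

### What is new

1. Theorem 1 is a commutation theorem with relative error, for arbitrary dissipations, $C^2$ phases and continuous amplitudes. It assumes no invariance. For smooth germs it gives the corrected form of (1), with $\epsilon=0$.
2. Accuracy $o(D/\log(1/D))$ always suffices. Accuracy $O(D/\log(1/D))$ does not, and the error bound is attained for every modulus of continuity (Theorem 3).
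3. The quasimode construction of [M, BD] extends to continuous germs on $C^1$ manifolds (Theorem 4).

Theorem 2 identifies our operator with the classical one. Only scalar symbols are treated.

The phase-space action is taken from [DMN]. Representing states by coherent states or Bergman projections is a known technique [BPU, C, GUW], as is expanding an operator on a coherent state [CR]. The example in Theorem 3 uses the mechanism of Varchenko's counterexample to semicontinuity of the oscillation index [V].

## 2. Statements

Identify $(q,p)\in\mathbb R^{2n}$ with $z=q-ip\in\mathbb C^n$, and put $\partial_j=\partial/\partial z_j$, $\bar\partial_j=\partial/\partial\bar z_j$. Dot products are bilinear, repeated coordinate indices are summed, and unmarked norms of functions are $L^2$ norms.

A *modulus* is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Thus $\omega(t)/t$ is nonincreasing and $\omega(st)\le(1+s)\omega(t)$. The corresponding Hölder-type classes are $C^\omega$ and $C^{2,\omega}$. Every continuous function on a compact set belongs to some $C^\omega$.

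**Definition.** A *germ of class $\omega$* on a bounded open set $U\subset\mathbb C^n$ is a $C^2$ function $\Phi$ near $\overline U$ such that
$$D:=\tfrac14|z|^2+\operatorname{Im}\Phi\ge0,\qquad|\bar\partial\Phi|\le C\sqrt D\,\omega(\sqrt D),$$
and $D$ has a zero in $U$. The function $\Phi$ may be multivalued, with branches differing by real constants. The germ is *compact* if $\Gamma=\{z\in\overline U:D(z)=0\}$ lies in $U$.

An *amplitude* is a possibly multivalued function $a$, supported in a fixed compact subset of $U$, for which $ae^{i\Phi/h}$ is single-valued. It may depend on $h$. Its $C^\omega$ norm is computed on local branches.

For smooth $\Phi$ and $\omega(t)=t$, this is the $z$-action of [DMN, §3.3]. Single-valuedness is the quantization condition.

Introduce the coherent states and the FBI transform:
$$e_z(x)=(\pi h)^{-n/4}e^{ip\cdot(x-q/2)/h-|x-q|^2/2h},\qquad Tv(z)=(2\pi h)^{-n/2}\langle v,e_z\rangle .$$
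The map $T:L^2(\mathbb R^n)\to L^2(\mathbb C^n)$ is an isometry. With $\Psi=|z|^2/4-i\Phi$, define the **canonical operator**
$$Ka=(\pi h)^{-n/4}\,T^*(ae^{-\Psi/h}).$$
Set
$$Z(h)=\int_Ue^{-2D/h}dq\,dp,\qquad d\nu=Z(h)^{-1}e^{-2D/h}dq\,dp,\qquad N^2=(\pi h)^{-n/2}Z(h),$$
$$\kappa=1+\log\frac{Z(2h)}{Z(h)}\ge1,\qquad r=\sqrt{h\kappa},\qquad \varepsilon=\kappa\,\omega(r).$$

Let $H$ be a smooth complex-valued symbol whose derivatives of all orders are $O((1+|z|)^{m_0})$ for a fixed $m_0$. Let $\widehat H$ be its semiclassical Weyl quantization, and let $X=2i(H_{\bar z_j}\partial_j-H_{z_j}\bar\partial_j)$ be its Hamiltonian field. Put
$$\eta=2i\partial\Phi-\bar z,\qquad\beta=2i\bar\partial\Phi,$$
$$E=H+H_{\bar z_j}\eta_j-H_{z_j}\beta_j+\tfrac12H_{\bar z_j\bar z_k}\eta_j\eta_k,$$
$$P=X+\tau,\qquad\tau=i\big(H_{z_j\bar z_j}+H_{\bar z_j\bar z_k}\partial_j\eta_k\big).$$
Here $\tau$ is half the divergence of $X$ on the germ in the coordinates $z$. For continuous $a$, we define $K(Xa)$ by integration by parts.

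**Theorem 1.** *For a germ of class $\omega$, the following hold uniformly for small $h$ and for amplitudes $a,b$ bounded in $C^\omega$.*

**(a) Isometry.**
$$\langle Ka,Kb\rangle=N^2\Big(\int a\bar b\,d\nu+O(\varepsilon^2)\Big).$$

**(b) Change of phase.** *Let $\widetilde K$ be defined using $\Phi+f$, where $f$ is measurable and $|f|\le\min\{D/4,\,CD\omega(\sqrt D)\}$. If $\varepsilon\le1$, then for each $J\ge1$,*
$$\Big\|\widetilde Ka-K\Big(a\sum_{j<J}\frac{(if/h)^j}{j!}\Big)\Big\|\le C_J\,\varepsilon^JN .$$

**(c) Commutation.** *For every symbol $H$,*
$$\|\widehat HKa-K(Ea)+ihKPa\|\le Ch\varepsilon N.$$
*In particular, if $|E|\le CD\omega(\sqrt D)$, then*
$$\big\|\tfrac ih\widehat HKa-KPa\big\|\le C\varepsilon N.\tag{2}$$

**(d) Size of the error.** *One always has $\kappa\le C\log(1/h)$ and $\varepsilon N\le C\omega(\sqrt h)$. If the germ is compact and $D$ is comparable near $\Gamma$ to a real-analytic function, then $\kappa=O(1)$.*

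*Parts (b) and (c) also hold in the norms $\|(1-h^2\Delta+x^2)^{k/2}\,\cdot\,\|$ used in [DMN].*

Suppose the germ is compact, $|a|\ge c>0$ on $\Gamma$, and $\varepsilon\to0$. Then (a) gives $\|Ka\|\asymp N$, so $\varepsilon$ is the relative error. The main cases are:

- For $\omega(t)=t$, the absolute error in (2) is $O(h^{1/2})$ and the relative error is $O(h^{1/2}\log^{3/2}(1/h))$.
- For $\omega(t)=t^\alpha$ with any $0<\alpha\le1$, part (b) converts one phase into the other to every order in $h$.
- For $\omega(t)=o(1/\log(1/t))$, we have $\varepsilon\to0$ for every germ. When $\kappa=O(1)$, any modulus suffices.

**Theorem 2 (comparison with WKB functions).** *Let $S=S_1+iS_2$ be $C^{2,\omega}$ on an open subset of $\mathbb R^n$, with $S_2\ge0$. Let $\Omega$ be a sufficiently small neighbourhood of a nonempty compact set of zeros of $S_2$. For small $\delta$, the set $U=\{q\in\Omega,\ |p-S_1'(q)|<\delta\}$ carries a germ of class $\omega$ with $D\asymp S_2(q)+|p-S_1'(q)|^2$ and the following property.*

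*Let $b\in C_c^\omega(\Omega)$, let $\chi\in C_c^\infty(\{|p|<\delta\})$ equal $1$ near $0$, and put*
$$a=b(q)\det(1-iS''(q))^{-1/2}\chi(p-S_1'(q)).$$
*Then $\|Ka-be^{iS/h}\|\le C\varepsilon N$ whenever $\varepsilon\le1$.*

*If $S$ is smooth, $\Phi$ can be chosen smooth and such that the classical equation $H(x,S'(x))=O(S_2^{3/2})$ implies $E=O(D^{3/2})$. As usual, $H$ is expanded here to second order in $iS_2'$.*

A partial Fourier transform multiplies the corresponding coordinates $z_j$ by $i$, so Theorem 2 applies in every canonical chart. By [DMN, (4.1)–(4.3)], the function $\mathcal K\varphi$ for the volume form $m\,dz_1\wedge\dots\wedge dz_n$ therefore agrees, chart by chart and up to this error, with $K(\varphi\sqrt m)$. The extra term $-\frac12\operatorname{tr}H_{pq}$ in their transport operator comes from their operator ordering.

**Theorem 3 (sharpness).** *For $n=4$ there are a compact $C^\infty$ germ with $\bar\partial\Phi=O(D)$, a smooth amplitude $a$ with $\|Ka\|\asymp N$, and a sequence $h=h_k\to0$ along which the following hold.*

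*(i) For every modulus $\omega$ there is a real symbol $H$ with $|E|\le CD\omega(\sqrt D)$ and*
$$\big\|\tfrac ih\widehat HKa-KPa\big\|\ge c\log(1/h)\,\omega\big(\sqrt{h\log(1/h)}\big)\,\|Ka\| .$$

*(ii) There is another smooth germ $\widetilde\Phi$, with the same $D$ and with $\bar\partial\widetilde\Phi=O(D)$, such that*
$$\widetilde\Phi-\Phi=O\big(D/\log(1/D)\big),\qquad\|\widetilde Ka+Ka\|=o(\|Ka\|).$$

For the last theorem, let $\Gamma\subset\mathbb C^n$ be a compact connected $C^1$ submanifold. A *complex germ on $\Gamma$* is a family of planes $\lambda_w=\{d\bar z=B_w\,dz\}$ in the complexified tangent spaces of $\mathbb R^{2n}$, $w\in\Gamma$, with
$$B_w^T=B_w,\qquad\|B_w\|\le1,\qquad\{v\in\mathbb C^n:B_wv=\bar v\}=T_w\Gamma .$$
This is Maslov's definition in the coordinates $z$. It forces $\Gamma$ to be isotropic. By Stokes' theorem, there is a multivalued function $\sigma$ on $\Gamma$ with $d\sigma=\bar w\cdot dw/2i$ and $\operatorname{Im}\sigma=-|w|^2/4$. Its periods are $\oint p\,dq$.

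**Theorem 4 (continuous germs).** *Let $H$ be real, with flow $g^t$. Suppose that $\Gamma\subset\{H=0\}$, that $\Gamma$ and the planes $\lambda_w$ are invariant, and that $B\in C^\omega$. Let $\mu=m\,dz_1\wedge\dots\wedge dz_n$ be a nonvanishing, locally $C^\omega$ volume form on these planes, defined on the universal cover of $\Gamma$, with $(g^t)^*\mu=e^{2i\theta t}\mu$ for some $\theta\in\mathbb R$.*

*For every small $h$ such that $\sqrt m\,e^{i\sigma/h}$ is single-valued, there is a unit vector $u_h$, concentrating on $\Gamma$, with*
$$\|(\widehat H-h\theta)u_h\|\le Ch\,\omega(\sqrt h).$$

Thus every self-adjoint realization of $\widehat H$ has spectrum within that distance of $h\theta$. The distance is $o(h)$ for continuous data and $O(h^{1+\alpha/2})$ for $C^\alpha$ data.

## 3. Proof of Theorem 1

Write $|b|_\nu=\|b\|_{L^2(\nu)}$. Since $D$ is nonnegative and $C^2$ near $\overline U$, we have $|\nabla D|\le C\sqrt D$. The identity $4\partial D=-\eta-\bar\beta$ then gives
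$$|\eta|\le C\sqrt D,\qquad|\beta|\le C\sqrt D\,\omega(\sqrt D).\tag{3}$$

By definition, $\int e^{D/h}d\nu=e^{\kappa-1}$. Jensen's inequality gives $\int e^{D/r^2}d\nu\le e$. Since $\omega(\sqrt D)\le(1+\sqrt D/r)\omega(r)$, it follows that for every $s\ge0$,
$$|D^{s/2}|_\nu\le C_sr^s,\qquad|D^{s/2}\omega(\sqrt D)|_\nu\le C_sr^s\omega(r).\tag{4}$$

### Part (d)

Near a zero $w\in U$ we have $D\le C|z-w|^2$. Hence $Z\ge ch^n$ and $N\ge ch^{n/4}$.

At any $w\in\Gamma$, (3) gives $d\beta(w)=0$, so $\partial_j\bar\partial_kD(w)=\delta_{jk}/4$. The nonnegative real Hessian $Q$ of $D$ at $w$ therefore satisfies $Q(v)+Q(iv)>0$ for $v\ne0$. Thus $\ker Q\cap i\ker Q=0$, and $Q$ has rank at least $n$. Near $w$, the function $D\ge0$ is consequently uniformly convex on a family of parallel $n$-planes. Integrating over these planes and covering $\Gamma$ by finitely many balls gives $Z\le Ch^{n/2}$.

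Applied at $2h$, this bound gives $e^{\kappa}N^2\le C$. Hence $\kappa\le C\log(1/h)$, so $r\to0$, and
$$\varepsilon N\le C\kappa(1+\sqrt\kappa)e^{-\kappa/2}\omega(\sqrt h)\le C\omega(\sqrt h).$$

For the analytic case we use the following fact [AGV, Chapter 7]. If $D_0\ge0$ is analytic and $\chi\in C_c^\infty$ is nonnegative and positive at some zero of $D_0$, then $\int\chi e^{-D_0/h}\asymp h^s|\log h|^l$ for some $s,l$. It follows that $Z(2h)\asymp Z(h)$.

### Two tools

Put $W_zv(x)=h^{-n/4}e^{ip\cdot(x-q/2)/h}v((x-q)/\sqrt h)$.

**Lemma 5.** *Let $v_z$ be a bounded measurable family in $\mathcal S(\mathbb R^n)$, possibly depending on $h$. The operator*
$$u\mapsto(2\pi h)^{-n/2}\int_Uu(z)\,W_zv_z\,dq\,dp$$
*is uniformly bounded from $L^2(U)$ to $L^2(\mathbb R^n)$, and into each weighted norm of Theorem 1.*

*Proof.* Rescaling and integration by parts give
$$|\langle W_zv_z,W_wv_w\rangle|\le C\big(1+|z-w|/\sqrt h\big)^{-2n-1}.$$
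Schur's test proves $L^2$ boundedness. Applying $x_j$ or $h\partial_{x_j}$ to $W_zv_z$ produces another family of the same kind. This gives the weighted bounds. ∎

Next, let $a_r$ be the mollification of $a$ at scale $r$. It is an amplitude with slightly larger support, because the branches of $a$ differ by constant factors. It satisfies
$$|a-a_r|\le C\omega(r),\qquad|\nabla a_r|\le C\omega(r)/r.\tag{5}$$
We use $\sqrt h\le r\le C\omega(r)$ without further comment.

### Part (a)

The operators $L_j=2h\bar\partial_j+z_j/2$ commute and satisfy $[L_j,L_k^*]=2h\delta_{jk}$. The Landau Hamiltonian $L_j^*L_j$ has spectrum $\{0,2h,4h,\dots\}$, and its kernel is the range of $T$. For the projection $\Pi=TT^*$ we therefore have
$$\|(1-\Pi)u\|^2\le\frac1{2h}\sum_j\|L_ju\|^2 .$$
Now $L_j(a_re^{-\Psi/h})=(2h\bar\partial_ja_r+\beta_ja_r)e^{-\Psi/h}$. By (3)–(5),
$$(\pi h)^{-n/4}\|(1-\Pi)(ae^{-\Psi/h})\|\le CN\big(\omega(r)+h^{-1/2}r\omega(r)\big)\le C\varepsilon N.$$
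Part (a) follows from the identity $\langle T^*u,T^*v\rangle=\langle u,v\rangle-\langle(1-\Pi)u,(1-\Pi)v\rangle$.

### Part (b)

Put $Y=D/r^2$ and $\Theta=|f|/h$. Then $\Theta\le C\varepsilon Y(1+\sqrt Y)$ and $\Theta\le\kappa Y/4$.

For $Y\le4$ we get $\Theta^{2J}e^{2\Theta}\le C\varepsilon^{2J}$. For $Y\ge4$ we get
$$\Theta^{2J}e^{2\Theta}\le C\varepsilon^{2J}e^{Y/4}e^{\kappa Y/2}\le C\varepsilon^{2J}e^{\kappa Y-\kappa}.$$
Since $\int e^{\kappa Y-\kappa}d\nu=e^{-1}$, Taylor's formula yields
$$\Big|e^{if/h}-\sum_{j<J}\frac{(if/h)^j}{j!}\Big|_\nu\le C_J\varepsilon^J.\tag{6}$$
Now use $\widetilde Ka=K(e^{if/h}a)$ and Lemma 5.

### Part (c)

We may assume $a\in C^1$, provided the constants depend only on its $C^\omega$ norm. The general case follows by mollification at fixed $h$.

*Step 1: expansion on a coherent state.* The Weyl quantizations of $\bar z_j$ and $z_j$ are $A_j=x_j+h\partial_{x_j}$ and $A_j^*$. With $\xi_j=2(x_j-q_j)$, we have
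$$[A_j,A_k^*]=2h\delta_{jk},\qquad(A_j-\bar z_j)e_z=0,\qquad(A_j^*-z_j)e_z=\xi_je_z.$$
Expanding $H$ to second order at $z$ gives
$$\widehat He_z=\Big(H+hH_{z_j\bar z_j}+H_{z_j}\xi_j+\tfrac12H_{z_jz_k}(\xi_j\xi_k-2h\delta_{jk})\Big)e_z+h^{3/2}W_zv_z .$$
Here $v_z$ is bounded in $\mathcal S$. Indeed, $W_z^{-1}\widehat HW_z$ is the Weyl quantization, with Planck constant $1$, of $\zeta\mapsto H(z+\sqrt h\,\zeta)$. The Taylor remainder of this symbol, divided by $h^{3/2}$, has all derivatives $O((1+|\zeta|)^{|m_0|+3})$ uniformly.

Let $K_j$ and $K_{jk}$ be defined like $K$, with $e_z$ replaced by $\xi_je_z$ and $(\xi_j\xi_k-2h\delta_{jk})e_z$ respectively. Lemma 5 gives
$$\|Kb\|+h^{-1/2}\|K_jb\|+h^{-1}\|K_{jk}b\|\le CN|b|_\nu.\tag{7}$$
Write $\equiv$ for equality modulo $O(r^2\omega(r)N)=O(h\varepsilon N)$. Lemma 5 also gives
$$\widehat HKa\equiv K\big((H+hH_{z_j\bar z_j})a\big)+K_j(H_{z_j}a)+\tfrac12K_{jk}(H_{z_jz_k}a).\tag{8}$$

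*Step 2: exact identities.* The function $\psi_z=e^{-\Psi/h}e_z$ equals $(\pi h)^{-n/4}\exp\frac1h\big(i\Phi-\frac12|z|^2-\frac12x^2+x\cdot\bar z-\frac14\bar z^2\big)$. Hence
$$2h\partial_j\psi_z=\eta_j\psi_z,\qquad(2h\bar\partial_j-\beta_j)\psi_z=\xi_j\psi_z,$$
$$(2h\bar\partial_k-\beta_k)(\xi_j\psi_z)=(\xi_j\xi_k-2h\delta_{jk})\psi_z .$$
For $C^1$ amplitudes $b$, integration by parts gives
$$K(\eta_jb)=-2hK(\partial_jb),\tag{9}$$
$$K_jb=-K\big((2h\bar\partial_j+\beta_j)b\big),\qquad K_{jk}b=-K_j\big((2h\bar\partial_k+\beta_k)b\big).\tag{10}$$

*Step 3: the last term of (8) is negligible.* Replacing $a$ by $a_r$ in it costs $O(h\omega(r)N)$. By (10), (7) and (3)–(5), what remains has norm at most
$$C\sqrt h\,\big(h\omega(r)/r+r\omega(r)\big)N\le Cr^2\omega(r)N.$$
Applying (10) to the middle term of (8), we obtain
$$\widehat HKa\equiv K\big((H-H_{z_j}\beta_j-hH_{z_j\bar z_j})a-2hH_{z_j}\bar\partial_ja\big).\tag{11}$$

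*Step 4: the transport operator.* By definition,
$$H-H_{z_j}\beta_j=E-H_{\bar z_j}\eta_j-\tfrac12H_{\bar z_j\bar z_k}\eta_j\eta_k.$$
For the linear term, (9) gives exactly
$$-K(H_{\bar z_j}\eta_ja)=2hK(H_{\bar z_j}\partial_ja+H_{z_j\bar z_j}a).$$
In the quadratic term, replacing $a$ by $a_r$ costs $O(|D|_\nu\,\omega(r)N)$, which is negligible. By (9) again,
$$-\tfrac12K(H_{\bar z_j\bar z_k}\eta_j\eta_ka)\equiv hK\big(H_{\bar z_j\bar z_k}(\partial_j\eta_k)a_r+\eta_k\partial_j(H_{\bar z_j\bar z_k}a_r)\big)\equiv hK\big(H_{\bar z_j\bar z_k}(\partial_j\eta_k)a\big).$$
The last step uses $|\eta|_\nu\le Cr$ and (5).

Substitution into (11) gives $\widehat HKa\equiv K(Ea-ihPa)$. If $|E|\le CD\omega(\sqrt D)$, then $K(Ea)\equiv0$ by (4) and (7). ∎

## 4. Proof of Theorem 2

We need a variant of Whitney's extension construction.

**Lemma 6.** *Let $\rho\ge0$ be Lipschitz on an open subset of $\mathbb C^n$. For each point $w$, let $\Phi_w$ be a holomorphic polynomial of degree at most two. Suppose that for nearby $w,w',z$,*
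$$|\Phi_w(z)-\Phi_{w'}(z)|\le Cs^2\omega(s),\qquad s=\rho(w)+|w-w'|+|z-w|.\tag{12}$$
*Then near any compact set of zeros of $\rho$ there is $\Phi\in C^{2,\omega}$ whose 2-jet at each zero $w$ is $\Phi_w$. Where $\rho>0$, it is smooth and*
$$|\nabla^k(\Phi-\Phi_w)(w)|\le C_k\,\rho(w)^{2-k}\omega(\rho(w)),\qquad k\ge0.\tag{13}$$

*Proof.* By [H, Theorem 1.4.10], the set $\{\rho>0\}$ has a partition of unity $\chi_l$ of bounded overlap, supported in balls $B(w_l,c\rho(w_l))$, with $|\nabla^k\chi_l|\le C_k\rho^{-k}$. Put $\Phi=\sum_l\chi_l\Phi_{w_l}$ there, and $\Phi(w)=\Phi_w(w)$ where $\rho(w)=0$.

Equivalence of norms on polynomials turns (12) into
$$|\nabla^k(\Phi_w-\Phi_{w'})(z)|\le Cs^{2-k}\omega(s).$$
Leibniz's rule now gives (13). If $\rho(w)=0$, then $\rho(z)\le C|z-w|$. So for $k\le2$, the proposed $k$-th derivative of $\Phi$ at $z$ differs from $\nabla^k\Phi_w(z)$ by $O(|z-w|^{2-k}\omega(|z-w|))$. Hence $\Phi\in C^2$, with the stated jets.

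Finally, $|\nabla^2\Phi(z)-\nabla^2\Phi(z')|\le C\omega(|z-z'|)$. For $|z-z'|\le c\rho(z)$, use (13) with $k=3$. Otherwise use (13) and the last display with $k=2$. ∎

*Step 1: construction.* Put $\rho^2=S_2(q)+|p-S_1'(q)|^2$. The function $\rho$ is Lipschitz because $|S_2'|\le C\sqrt{S_2}$. Near the zeros of $S_2$, the matrix $M=1-iS''$ has real part $G\ge1/2$.

Let $S_q$ be the quadratic Taylor polynomial of $S$ at $q$. For $w=q-ip$, define $\Phi_w(z)$ as the critical value in $x\in\mathbb C^n$ of
$$S_q(x)+\tfrac i2x^2-ix\cdot z+\tfrac i4z^2.\tag{14}$$
The critical point satisfies $M(q)(x-q)=z-w-i(p-S'(q))$.

To check (12), interpolate linearly between $S_q$ and $S_{q'}$. The critical point stays within $Cs$ of $q$. The derivative of the critical value in the interpolation parameter is $S_{q'}-S_q$ at that point, which is $O(s^2\omega(s))$. So Lemma 6 gives a function $\Phi$.

Put $\Phi^0(z)=\Phi_z(z)$. By (13),
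$$\Phi-\Phi^0=O(\rho^2\omega(\rho)),\qquad\bar\partial\Phi=O(\rho\,\omega(\rho)).$$

*Step 2: positivity.* Evaluating (14) gives
$$\Psi^0:=\tfrac14|z|^2-i\Phi^0=-iS(q)+\tfrac i2p\cdot q+\tfrac12M^{-1}(p-S')\cdot(p-S').$$
The quadratic function $Q(y)=\operatorname{Im}S_q(q+y)+|y|^2/2$ attains its minimum $\ell(q)$ at $y_0=-G^{-1}S_2'(q)=O(\sqrt{S_2(q)})$. Taylor's formula and the Lipschitz continuity of $\sqrt{S_2}$ give
$$S_2(q)=Q(0)\ge\ell(q)\ge S_2(q+y_0)+|y_0|^2/4\ge cS_2(q).$$
In particular, $Q(y)\ge|y_0|^2/4+|y-y_0|^2/4\ge|y|^2/8$.

Write $p-S'=iMy_0+\zeta$. Then $\zeta=p-S_1'-S_1''y_0$ is real, and
$$\operatorname{Re}\Psi^0=\ell(q)+\tfrac12(\operatorname{Re}M^{-1})\zeta\cdot\zeta\asymp\rho^2,\tag{15}$$
since $\operatorname{Re}M^{-1}=M^{-1}G\overline M{}^{-1}>0$. After shrinking $U$, the function $\Phi$ is a germ of class $\omega$ with $D\asymp\rho^2$, and (6) applies to $f=\Phi^0-\Phi$.

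*Step 3: comparison.* Put $v=be^{iS/h}$ and $v_q=b(q)e^{iS_q/h}$. Gaussian integration gives
$$(Tv_q)(q,p)=(\pi h)^{-n/4}b(q)(\det M)^{-1/2}e^{-\Psi^0/h}.$$
By Plancherel's theorem in $p$,
$$\iint|T(v-v_q)(q,p)|^2dq\,dp=(\pi h)^{-n/2}\iint|v(x)-v_q(x)|^2e^{-|x-q|^2/h}dx\,dq.\tag{16}$$
The region $|x-q|\ge c$ contributes an exponentially small amount, because $Q(y)\ge|y|^2/8$. For small $t=|x-q|$,
$$|v(x)-v_q(x)|\le Ce^{-S_2(x)/h}\,\omega(t)(1+t^2/h)\,e^{t^2/4h}.$$
This region therefore contributes at most $C\omega(\sqrt h)^2\int_\Omega e^{-2S_2/h}dx$. By $\ell\le S_2$, (15) and (6),
$$\int_\Omega e^{-2S_2/h}dx\le Ch^{-n/2}\int_{\Omega\times\mathbb R^n}e^{-2\operatorname{Re}\Psi^0/h}dq\,dp\le CN^2 .$$
Inserting $\chi$ costs an exponentially small error, and replacing $\Psi^0$ by $\Psi$ costs $O(\varepsilon N)$ by (6). Since $N\ge ch^{n/4}$, we conclude that
$$\|Tv-(\pi h)^{-n/4}ae^{-\Psi/h}\|\le C\varepsilon N.\tag{17}$$
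Applying $T^*$ proves the comparison.

*Step 4: smooth phases.* Use in (14) the cubic Taylor polynomial $S^{[3]}_y$ at a real point $y$. Let $x_c$ be the critical point near $y$, given by the implicit function theorem, and let $F(y,z)$ be the critical value. Take $\Phi(z)=F(q,z)$. This function is smooth, $x_c-q=O(\rho)$, and interpolation as in Step 1 gives $\Phi-\Phi^0=O(\rho^3)$.

The function $F$ is holomorphic in $z$, and $\partial_yF=(\partial_yS_y^{[3]})(x_c)=O(\rho^3)$ at $y=q$. With $p_c=(S_q^{[3]})'(x_c)$, it follows that
$$\beta=O(\rho^3),\qquad z=x_c-ip_c,\qquad\bar z+\eta=x_c+ip_c+O(\rho^3).$$
So Steps 2 and 3 apply to this $\Phi$. Also $E=H^z(x_c,p_c)+O(\rho^3)$, where $H^z$ is the quadratic Taylor polynomial of $H$ at $(q,p)$.

By the classical equation, the polynomial $x\mapsto H^z(x,(S^{[3]}_q)'(x))$ is $O(\rho^3)$ on the real ball $|x-q|\le\rho$. Its degree is at most four, so it is also $O(\rho^3)$ at $x_c$. ∎

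## 5. Proof of Theorem 3

The aim is to place almost all of the mass where $D\gtrsim h\log(1/h)$.

Write $x=(x',y)\in\mathbb R^3\times\mathbb R$. Choose $\chi_0,\chi_1,\chi_2\in C_c^\infty((1,2);[0,1])$ such that $\chi_2=1$ on an interval and $\chi_j=1$ near $\operatorname{supp}\chi_{j+1}$ for $j=0,1$. Choose a smooth $f_0\ge0$ with zero set $[0,1]$. For $k\ge1$, put
$$h_k=e^{-10^k},\qquad t_k=\tfrac1{20}h_k\log(1/h_k),\qquad\lambda(y)=\sum_kh_k^{1/10}\chi_2(2^ky),$$
$$d(x)=\big(|x'|^2-\lambda(y)\big)^2+\sum_kt_k\chi_0(2^ky)+f_0(y).$$
These series, and those below, define smooth functions, since their coefficients decay faster than every power of $2^{-k}$. The zero set of $d$ is compact.

Apply the smooth case of Theorem 2 to $S=id$, with $b$ smooth and equal to $1$ near that zero set. For $v=be^{-d/h}$, Theorems 1 and 2 with the modulus $t$ give $\|Ka\|\asymp N$ and $\|Ka-v\|=o(N)$.

**Claim.** For $h=h_k$, all but a fraction $o(1)$ of $\|v\|^2$ lies over $I_k=\{y:\chi_2(2^ky)\ne0\}$.

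Where $\chi_2(2^ky)=1$, the shell $\lambda\le|x'|^2\le\lambda+\sqrt h$ has volume at least $c\sqrt{\lambda h}=ch^{11/20}$. Also $e^{-2t_k/h}=h^{1/10}$. So the mass over $I_k$ is at least $c2^{-k}h^{13/20}$.

Over $I_j$ with $j<k$, we have $d\ge t_{k-1}\ge h^{1/10}/2$, so the mass there is $O(h^\infty)$. For all remaining $y$, we have $0\le\lambda(y)\le h_{k+1}^{1/10}=h$, and rescaling $x'$ by $h^{1/4}$ bounds the mass by $Ch^{3/4}$. Since $2^kh^{1/10}\to0$, the claim follows.

*Proof of (i).* Take the multiplication operator
$$H(y)=\sum_kt_k\,\omega(\sqrt{t_k})\,\chi_1(2^ky).$$
On the support of the $k$-th term, $D\ge ct_k$. Also $2^k\le Ct_k^{-1/4}$. Hence
$$|H^{(j)}|\le CD^{1-j/4}\omega(\sqrt D),\qquad j=0,1,2.$$
By (3), $|E|\le CD\omega(\sqrt D)$ and $|Pa|\le C\sqrt D$. At $h=h_k$, (4) and Theorem 1(d) give
$$\|KPa\|\le CrN\le C\sqrt{t_k}\,N\le C\omega(\sqrt{t_k})N.$$
On the other hand, the claim gives
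$$h^{-1}\|HKa\|\ge(1-o(1))\,\frac{t_k}{h}\,\omega(\sqrt{t_k})\,\|Ka\|.$$
Since $t_k/h=\frac1{20}\log(1/h)\to\infty$, this proves (i).

*Proof of (ii).* Put $V(y)=\pi\sum_kh_k\chi_1(2^ky)$ and $\widetilde\Phi=\Phi+V$. As $V$ is real, $D$ is unchanged. The inequalities $h_k\le Ct_k/\log(1/t_k)$ and $2^kh_k\le Ct_k$ give $V=O(D/\log(1/D))$ and $V'=O(D)$.

At $h=h_k$ we have $\widetilde Ka+Ka=K((e^{iV/h}+1)a)$. The factor $e^{iV/h}+1$ vanishes within distance $c2^{-k}$ of $I_k$. The $q$-marginal of $|Tv|^2$ is the convolution of $|v|^2$ with a Gaussian of width $\sqrt h=o(2^{-k})$. The claim and (17) therefore give $|(e^{iV/h}+1)a|_\nu\to0$. Now apply (7). ∎

## 6. Proof of Theorem 4

Let $\rho=\operatorname{dist}(\cdot,\Gamma)$. Invariance gives $\rho\circ g^t\asymp\rho$ near $\Gamma$ for $|t|\le1$. We extend the data off $\Gamma$ and then average along the flow.

*Step 1: a germ.* For $w\in\Gamma$ and $v=z-w$, put
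$$\Phi_w(z)=\sigma(w)+\frac1{2i}\bar w\cdot v+\frac1{4i}B_wv\cdot v .$$
Join nearby points $w,w'\in\Gamma$ by a curve $\gamma\subset\Gamma$ of length $O(|w-w'|)$. Along it, $d\bar u=B_u\,du$. Hence
$$2i\,\partial(\Phi_{w'}-\Phi_w)(w')=\bar w'-\bar w-B_w(w'-w)=\int_\gamma(B_u-B_w)\,du,$$
$$2i(\Phi_{w'}-\Phi_w)(w')=\int_\gamma\big(\bar u-\bar w-B_w(u-w)\big)\cdot du .$$
So for $k\le2$, the $k$-th derivatives of $\Phi_{w'}-\Phi_w$ at $w'$ are $O(|w-w'|^{2-k}\omega(|w-w'|))$.

Assign to each point off $\Gamma$ the polynomial of a nearest point of $\Gamma$. Then (12) holds. The construction in Lemma 6 commutes with adding constants, so it gives a multivalued $\Phi\in C^{2,\omega}$ with the periods of $\sigma$.

If $w$ is nearest to $z$, then $v\perp T_w\Gamma$, and
$$|z|^2+4\operatorname{Im}\Phi_w(z)=|v|^2-\operatorname{Re}(B_wv\cdot v)\ge\tfrac12|B_wv-\bar v|^2\ge c|v|^2 .$$
By (13), $\Phi$ is a compact germ of class $\omega$ near $\Gamma$, with $D\asymp\rho^2$. In particular, $Z\asymp h^{(\operatorname{codim}\Gamma)/2}$ and $\kappa=O(1)$.

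*Step 2: the integrated Hamilton–Jacobi equation.* Write
$$E=X\Phi+\Lambda,\qquad\Lambda=H-\bar z\cdot H_{\bar z}+\tfrac12H_{\bar z_j\bar z_k}\eta_j\eta_k .$$
We claim that, uniformly for $0\le t\le1$,
$$F_t:=\int_0^tE\circ g^s\,ds=\Phi\circ g^t-\Phi+\int_0^t\Lambda\circ g^s\,ds=O(\rho^2\omega(\rho)).\tag{18}$$

Let $w(t)$ be a trajectory in $\Gamma$, and let $Q(v,v^*)$ be the quadratic part of $H$ at $w(t)$ in the variables $(z,\bar z)$. The linearized flow is $\dot v=2iQ_{v^*}$, $\dot v^*=-2iQ_v$. It preserves the planes $v^*=Bv$. So $B=B_{w(t)}$ is smooth in $t$, and $\dot Bv\cdot v=-4iQ(v,Bv)$.

For $\phi(t,z)=\Phi_{w(t)}(z)$ and $v=z-w(t)$, this gives
$$\partial_t\phi=-H_z(w)\cdot v-H_{\bar z}(w)\cdot Bv-Q(v,Bv).$$
Put $\eta^0=2i\partial\phi-\bar z=Bv-\bar v$. Since $H(w)=0$, moving the centre of the Taylor expansion from $w$ to $z$ gives
$$\partial_t\phi=-H-H_{\bar z}\cdot\eta^0-\tfrac12H_{\bar z_j\bar z_k}\eta^0_j\eta^0_k+O(|v|^3).$$
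Moreover, $X\phi=H_{\bar z}\cdot(\bar z+\eta^0)$ and $\eta-\eta^0=O(|v|\omega(|v|))$. Thus
$$(\partial_t+X)\phi=-\Lambda+O(|v|^2\omega(|v|)).$$
Choose $w(0)$ nearest to $z$ and integrate along $g^tz$. Since $\Phi-\phi=O(|v|^2\omega(|v|))$ and $|v|\le C\rho(z)$ along this trajectory, we obtain (18).

*Step 3: correcting the phase.* Put $f=\int_0^1F_t\,dt$. From $XF_t=E\circ g^t-E$ we get $Xf=F_1-E$.

By (13) with $k=3,4$ and the bound $\eta=O(\rho)$, the third derivatives of $\Phi$ and $\Lambda$ are $O(\omega(\rho)/\rho)$ off $\Gamma$. By the middle expression in (18), the same holds for $f$. Interpolating between this bound and (18) on the balls $B(z,\rho(z)/2)$ gives
$$|\nabla^kf|\le C\rho^{2-k}\omega(\rho),\qquad0\le k\le3.$$
As in Lemma 6, $f\in C^{2,\omega}$ and its 2-jet vanishes on $\Gamma$. So $\Phi+f$ is again a germ of class $\omega$ with $D\asymp\rho^2$. Its defect is
$$E+Xf+O(\rho|\nabla f|+|\nabla f|^2)=F_1+O(\rho^2\omega(\rho))=O(\rho^2\omega(\rho)).$$
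Replace $\Phi$ by $\Phi+f$. Then (2) applies.

*Step 4: the amplitude.* The quantization condition implies that the branches of $\sqrt m$ differ by constant factors of modulus one. Using a partition of unity, extend $\sqrt m$ to a $C^\omega$ function $a_0$ with the same factors. The coefficient $\tau$ is $C^\omega$, and $P-i\theta$ generates the local group
$$R_ta_0=\exp\Big(\int_0^t(\tau-i\theta)\circ g^s\,ds\Big)\,a_0\circ g^t .$$
On $\Gamma$ we have $\partial\eta=B$, so $2\tau$ is the trace of the linearized vector field on $\lambda_w$ in the coordinates $dz$. The hypothesis on $\mu$ therefore says that $R_ta_0=a_0$ on $\Gamma$.

Let $a=\chi\int_0^1R_ta_0\,dt$, where $\chi$ is a cutoff equal to $1$ near $\Gamma$. Then $a\in C^\omega$, $a=\sqrt m$ on $\Gamma$, and $(P-i\theta)a$ is continuous. Near $\Gamma$,
$$(P-i\theta)a=R_1a_0-a_0=O(\omega(\rho)).$$
By (2), (4), (7) and $\kappa=O(1)$,
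$$\|(\widehat H-h\theta)Ka\|\le Ch\,\omega(\sqrt h)\,N.$$
Theorem 1(a) gives $\|Ka\|\asymp N$. The vector $u_h=Ka/\|Ka\|$ satisfies the required bound, and it concentrates on $\Gamma$ because $D>0$ off $\Gamma$. ∎
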